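\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\length}{L}
\DeclareMathOperator{\dl}{dL}
\DeclareMathOperator{\inj}{inj}

\title{An elementary proof of generic density of geodesic nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use configurations of mutually repelling points to give a short proof of the
theorem of Liokumovich and Staffa that stationary geodesic nets are dense in a
closed manifold with a generic metric.
\end{abstract}

\maketitle

\section{Introduction}

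Let $\Gamma$ be a finite graph (a simplicial complex of dimension one) whose
edges carry positive integer multiplicities. A map from $\Gamma$ to a Riemannian
manifold $(M,g)$ is a stationary geodesic net if it sends each edge to a
non-constant geodesic segment and, at each vertex, the unit vectors pointing into
the adjacent edges add up to zero when counted with multiplicity. These are the
critical points of the total length (see the survey \cite{NP}). The net is
embedded if the map is injective.

We give a new proof of the following theorem, which for $k\geq 3$ is due to
Liokumovich and Staffa \cite{LS}.

\begin{theorem}\label{density}
Let $M$ be a closed manifold of dimension $n\geq 2$, let $2\leq k\leq\infty$, and
write $\mathcal{M}^k$ for the space of Riemannian metrics of class $C^k$ on $M$.
For every $g$ in a countable intersection of open dense subsets of
$\mathcal{M}^k$, the images of the embedded stationary geodesic nets of $(M,g)$
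have dense union in $M$.
\end{theorem}

The theorem was preceded by the results of Irie \cite{I} on closed geodesics in
surfaces and of Irie--Marques--Neves \cite{IMN} on minimal hypersurfaces. The
proof in \cite{LS} relies on Almgren--Pitts min-max theory, the Gromov--Guth
bounds for widths, Staffa's structure theorem \cite{St} and the Sard--Smale
theorem. For smooth metrics, density was later strengthened to equidistribution
by Li--Staffa \cite{LiSta} and Staffa \cite{St2}, using in addition the Weyl law
for $1$-cycles.

We need none of these tools. Place many points in $M$ and let them repel each
other at short range. In equilibrium the forces at each point cancel, so the
segments joining interacting points form a stationary net with \emph{real}
multiplicities, namely the magnitudes of the forces. A small conformal change of
the metric makes this net non-degenerate. The finite-dimensional inverse function
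theorem then lets us make the multiplicities rational, and we clear denominators.

The individual steps have precedents. Graphs of balanced forces are a standard
tool in the study of ball packings \cite{Co}, \cite{BBK}. Our energy is a
truncated Riesz energy, and sharp covering estimates for minimizers of such
energies are proved in \cite{HSW}, \cite{BHS}. The conformal change is the one
used in \cite{IMN} (see \cite{LiSta} for the case of nets), and the Baire argument
is that of \cite{I}, \cite{IMN}, \cite{LS}. Talipov \cite{T}, starting from the
theorem of \cite{LS}, balances new vertices by arranging that a ratio of weights
is rational. No result of these papers is assumed below.

\section{Balanced $\Gamma$-nets}

We assume that $M$ is connected, since its components can be treated separately.
All metrics are at least $C^2$. Let $\Gamma$ be a finite graph with vertices
$1,\dots,N$ and edge set $\mathscr{E}$.

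\begin{definition}
A \emph{balanced net} in $(M,g)$ is a map $f:\Gamma\to M$ that sends each edge to
a non-constant geodesic segment, together with real weights
$w\in(0,\infty)^{\mathscr{E}}$, such that
\[
\sum_{E\ni i} w_E\,u_{E,i}=0\qquad\text{for every vertex } i.
\]
Here $u_{E,i}$ is the unit vector at $f(i)$ pointing into the segment $f|_E$.
\end{definition}

Thus a stationary geodesic net is a balanced net with integer weights.

\begin{definition}
A balanced net for a smooth metric $g$ is \emph{admissible} if its edges are
shorter than the injectivity radius $\inj(g)$ and, for every vertex $i$ and every
non-zero $v\in T_{f(i)}M$, some $u_{E,i}$ is not a multiple of $v$.
\end{definition}

As in \cite[Lemma~2.5]{LS}, embeddedness can always be arranged by changing the
graph.

\begin{lemma}\label{embedded}
Every balanced net $f$ has the same image as an embedded balanced net, whose
weights are integers if those of $f$ are.
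\end{lemma}

\begin{proof}
Choose $\rho>0$ such that every $\exp_p$ is injective on the ball of radius
$\rho$, and cut the edges of $f$ into segments shorter than $\rho$. Two such
segments that share two points also share the arc between them. Their
intersection is therefore empty, a point, or a common subsegment. Let $P$ be the
finite set of endpoints of the segments and of their pairwise intersections, a
single point being its own endpoint. Cut every segment at the points of $P$ that
lie on it. Two of the resulting pieces either coincide, or are disjoint, or meet
in exactly one common endpoint. Hence the distinct pieces are the edges of an
embedded graph. Give each of them the sum of the weights of its copies. Each cut
creates two opposite unit vectors of equal weight, and merging copies does not
change the weighted sum of unit vectors at any point of $M$. So the new net is
balanced.
\end{proof}

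Next we describe nearby nets by the positions of their vertices. (The use of
finite-dimensional models for this purpose is suggested in \cite[Section~2]{LS}.)
We use the inverse function theorem in the following standard form. If a $C^1$
map $\Phi_0$ between finite-dimensional manifolds has invertible differential at
$z$, then every $\Phi$ that is $C^1$-close to $\Phi_0$ near $z$ has a local
inverse with values near $z$. This inverse is defined on a fixed neighborhood of
$\Phi_0(z)$ and depends continuously on $\Phi$ in the $C^1$ topology.

Let $f_0$ be an admissible net for a smooth metric $g_0$, and put
$x=(f_0(1),\dots,f_0(N))\in M^N$. The geodesic flow of $g\in\mathcal{M}^2$ is
$C^1$, and on compact sets it depends continuously on $g$ in the $C^1$ topology,
because the same is true of its generating vector field. The edges of $f_0$ are
shorter than $\inj(g_0)$, so the inverse function theorem applies to
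$(p,a)\mapsto(p,\exp^g_p a)$ at their initial velocities. For $(g,y)$ near
$(g_0,x)$ in $\mathcal{M}^2\times M^N$ and each edge $E=\{i,j\}$, $i<j$, we obtain
a unique $g$-geodesic $\gamma_E(g,y):[0,1]\to M$ from $y_i$ to $y_j$ with initial
velocity close to that of $f_0|_E$. Its initial and final velocities are $C^1$
functions of $y$, and these functions depend continuously on $g$ in the $C^1$
topology. For $w\in(0,\infty)^{\mathscr{E}}$ define
\[
L_{g,w}(y)=\sum_{E\in\mathscr{E}} w_E\length_g(\gamma_E(g,y)),
\]
where $\length_g$ denotes length. The first variation formula gives
\[
dL_{g,w}(y)(v_1,\dots,v_N)
=-\sum_{i=1}^N g\Big(\sum_{E\ni i}w_E\,u_{E,i}(g,y),\,v_i\Big).
\]
It follows that $y$ is a critical point of $L_{g,w}$ exactly when the segments
$\gamma_E(g,y)$ with weights $w$ form a balanced net in $(M,g)$. It also follows
that $L_{g,w}$ is a $C^2$ function, which depends continuously on $(g,w)$ in the
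$C^2$ topology.

\begin{lemma}\label{nondegenerate}
Let $f_0$ be an admissible net with weights $w$ for a smooth metric $g_0$. There
is a smooth function $\phi\geq0$ on $M$ such that, with $g_t=(1+t\phi)^2g_0$, the
point $x$ is a non-degenerate critical point of $L_{g_t,w}$ for all sufficiently
small $t>0$.
\end{lemma}

\begin{proof}
Let $d$ be the distance function of $g_0$. By Lemma~\ref{embedded} the image $S$
of $f_0$ is an embedded finite graph. So each segment $f_0(E)$ has an interior
point $p_E$ near which $S$ coincides with $f_0(E)$. Choose a ball about $p_E$ in
which these two sets coincide and $d(\cdot,f_0(E))^2$ is smooth. Let $\chi_E\geq0$
be a smooth function supported in this ball and equal to $1$ near $p_E$, and set
\[
\phi=\sum_{E\in\mathscr{E}}\chi_E\,d(\cdot,f_0(E))^2 .
\]
Each term is non-negative and vanishes on $S$. Hence $\phi=0$, $d\phi=0$ and
$\Hess\phi\geq0$ at all points of $S$. Moreover,
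\begin{equation}\label{convex}
\Hess\phi(X,X)\geq 2|X^\perp|^2\qquad\text{on $f_0(E)$ near $p_E$,}
\end{equation}
where $X^\perp$ is the component of $X$ normal to $f_0(E)$.

The metrics $g_t$ and $g_0$ agree to first order along $S$, so $f_0$ is still
balanced for $g_t$. Thus for small $t\geq 0$ we have $\gamma_E(g_t,x)=f_0|_E$, and
$x$ is a critical point of $L_{g_t,w}$. Let $H_t$ be the Hessian of $L_{g_t,w}$ at
$x$. We claim that $H_t-H_0$ is positive definite for small $t>0$.

For $y$ near $x$ the geodesic $\gamma_E(g_0,y)$ is shorter than $\inj(g_0)$, so its
$g_0$-length is at most the $g_0$-length of $\gamma_E(g_t,y)$. Therefore
\[
L_{g_t,w}(y)-L_{g_0,w}(y)\;\geq\;
t\sum_{E}w_E\int_{\gamma_E(g_t,y)}\phi\,\dl_{g_0}.
\]
Both sides are smooth in $y$ and vanish at $x$ together with their differentials.
Comparing second derivatives in a direction $v=(v_1,\dots,v_N)$, and using that
$\phi$ and $d\phi$ vanish on $S$, we get
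\begin{equation}\label{compare}
H_t(v,v)-H_0(v,v)\;\geq\;
t\sum_E w_E\int_{f_0(E)}\Hess\phi(J_E,J_E)\,\dl_{g_0}.
\end{equation}
Here $J_E$ is the derivative of $\gamma_E(g_t,\cdot)$ at $x$ in the direction $v$.
For $E=\{i,j\}$ it is a $g_t$-Jacobi field with end values $v_i$ and $v_j$. All
terms on the right of \eqref{compare} are non-negative. If some $v_i\neq0$, then
by admissibility there is an edge $E\ni i$ that is not tangent to $v_i$. Then
$J_E^\perp$ is a non-zero $g_t$-Jacobi field, so its zeros are isolated. By
\eqref{convex} the term corresponding to $E$ is positive. This proves the claim.

Let $\lambda_1(t)\leq\dots\leq\lambda_{nN}(t)$ be the eigenvalues of $H_t$ with
respect to a fixed inner product. They are continuous in $t$, and the claim gives
$\lambda_m(t)>\lambda_m(0)$ for small $t>0$. So for small $t>0$ the negative
eigenvalues of $H_0$ remain negative and all the others become positive.
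\end{proof}

\section{Energy constructions}

If real weights are allowed, then arbitrarily dense nets exist for every smooth
metric.

\begin{proposition}\label{existence}
Let $g$ be a smooth metric on $M$ and let $\delta>0$. There is an admissible net in
$(M,g)$ that has a vertex in every open ball of radius $\delta$.
\end{proposition}

\begin{proof}
Let $d$ be the distance function of $g$ and fix $0<r<\inj(g)$. Put $h(0)=\infty$
and
\[
h(s)=\Big(\max\Big\{\frac rs-1,\,0\Big\}\Big)^{n+1}\qquad\text{for } s>0 .
\]
The function $h$ is $C^1$ on $(0,\infty)$, with $h'<0$ on $(0,r)$ and $h=h'=0$ on
$[r,\infty)$. For $N\geq 2$ consider the energy
\[
\mathcal{R}(y)=\sum_{i<j}h(d(y_i,y_j)).
\]
It is a continuous function from the compact space $M^N$ to $[0,\infty]$, so it
attains its minimum at some $x=(x_1,\dots,x_N)$. The minimum is finite, so the
points $x_i$ are distinct. Whenever $d(x_i,x_j)<r$, let $E=\{i,j\}$ be an edge, map
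it to the minimizing geodesic between $x_i$ and $x_j$, and give it the weight
\[
w_E=-h'(d(x_i,x_j))>0 .
\]
We check that this net has the required properties when $N$ is large.

\begin{enumerate}
\item \emph{The net is balanced.} The function $h\circ d$ is $C^1$ off the diagonal
of $M\times M$, since $d$ is smooth where $0<d<\inj(g)$ and $h\circ d$ vanishes
where $d>r$. If $E=\{i,j\}$ is an edge, the gradient of $d(\cdot,x_j)$ at $x_i$ is
$-u_{E,i}$. Hence
\[
0=\nabla_{y_i}\mathcal{R}(x)=\sum_{E\ni i}w_E\,u_{E,i}.
\]

\item \emph{Every ball of radius $\delta$ contains a vertex.} Relabel the points so
that $a=d(x_1,x_2)$ is the least distance between two of them. The $N$ open balls
of radius $a/2$ about the $x_i$ are disjoint, and each has volume at least
$c\,a^n$ with $c=c(g)>0$. So $a\leq CN^{-1/n}$ with $C=C(g)$. Suppose that some
$p\in M$ has distance at least $\delta$ from all the $x_i$. Moving $x_1$ to $p$
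cannot lower the energy, so
\[
h(CN^{-1/n})\leq\sum_{j>1}h(d(x_1,x_j))\leq\sum_{j>1}h(d(p,x_j))\leq N h(\delta).
\]
The left side grows like $N^{1+1/n}$, so this is impossible for large $N$.

\item \emph{The net is admissible.} Its edges are shorter than $r$. For orthonormal
$u,u'\in T_pM$, the point $q=\exp_p(ru'/2)$ does not lie on the segment
$\sigma=\{\exp_p(su):|s|\leq r\}$. By compactness $d(q,\sigma)\geq\delta_0$ for some
$\delta_0\in(0,r/2)$ independent of $p,u,u'$. We may assume from the start that
$\delta\leq\delta_0$. Now let $p=x_i$ and let $u\in T_pM$ be any unit vector. Since
$n\geq2$ we can choose $u'$, and by (2) there is a vertex $x_j$ with
$d(x_j,q)<\delta$. Then $x_j\notin\sigma$ and $d(x_i,x_j)<r$. So $E=\{i,j\}$ is an
edge and $u_{E,i}\neq\pm u$. \qedhere
\end{enumerate}
\end{proof}

\section{Proof of the main theorem}

Let $2\leq k\leq\infty$. For a non-empty open set $U\subset M$, write
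$\mathcal{M}^k(U)$ for the interior in $\mathcal{M}^k$ of the set of metrics that
have an embedded stationary geodesic net meeting $U$. We show that
$\mathcal{M}^k(U)$ intersects every non-empty open set $V\subset\mathcal{M}^k$.

Choose a smooth metric $g_0\in V$. Proposition~\ref{existence} gives an admissible
net in $(M,g_0)$, with vertices $x=(x_1,\dots,x_N)$ and weights $w$, that has a
vertex in $U$, say $x_1$. By Lemma~\ref{nondegenerate} we can fix $t>0$ so small
that $g_t\in V$ and $x$ is a non-degenerate critical point of $L_{g_t,w}$.

Apply the inverse function theorem to $dL_{g_t,w}$, viewed in coordinates near $x$
as a map to $\mathbb{R}^{nN}$. We obtain open neighborhoods
$W\subset\mathcal{M}^2$ of $g_t$ and $A\subset(0,\infty)^{\mathscr{E}}$ of $w$ such
that, for all $(g,w')\in W\times A$, the function $L_{g,w'}$ has a critical point
$y$ with $y_1\in U$. Fix $w'\in A$ with rational entries, and let $D\geq 1$ be a
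common denominator of them. For every $g\in W$, the segments $\gamma_E(g,y)$ with
the integer weights $Dw'_E$ form a stationary geodesic net in $(M,g)$ that meets
$U$. By Lemma~\ref{embedded} there is an embedded one with the same image. The set
$V\cap W$ is open in $\mathcal{M}^k$ and contains $g_t$, so
$g_t\in V\cap\mathcal{M}^k(U)$.

Thus $\mathcal{M}^k(U)$ is open and dense. Let $U_1,U_2,\dots$ be non-empty open sets
that form a basis of $M$. For every $g\in\bigcap_m\mathcal{M}^k(U_m)$, each $U_m$
meets an embedded stationary geodesic net of $(M,g)$, and
Theorem~\ref{density} follows. \qed

\section{Open problems}

We perturbed the metric only in order to pass from real weights to rational ones.

\begin{question}
Does Proposition~\ref{existence} hold with integer weights for every smooth metric?
\end{question}

A positive answer would give density for all smooth metrics, and with it the
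existence of infinitely many stationary geodesic nets conjectured in \cite{LS}.

Theorem~\ref{density}, here as in \cite{LS}, places no bound on the multiplicities,
and clearing denominators may make them very large. In particular, our argument
does not recover Irie's theorem on closed geodesics. It would be interesting to
know whether it can be modified to produce nets of multiplicity one, or to give an
elementary proof of the equidistribution theorem of \cite{LiSta}, \cite{St2}.

\end{document}
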